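# A short construction of anticyclotomic Rankin–Selberg $p$-adic $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hsieh's theorem that square roots of anticyclotomic central Rankin–Selberg values of a Hilbert modular form are interpolated by an integral $p$-adic measure. The case-by-case computation of toric periods and Fourier coefficients at the inert and ramified primes is replaced by one application of the Plancherel formula. A supplementary argument removes the square-free hypothesis on the level.

## Introduction

This article gives a simpler proof of the main construction of Hsieh [Hs, Theorem A].

Let $F$ be a totally real field of degree $d$, let $E/F$ be a CM extension with conjugation $z\mapsto\bar z$, and let $\Sigma$ be a CM type of $E$. Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_2(\mathbf A_F)$ with central character $\omega$ and conductor $\mathfrak n$. We suppose that each $\pi_\sigma$ ($\sigma\in\Sigma$) is a discrete series or limit of discrete series of weight $k_\sigma\ge1$. Let $\lambda$ be a unitary Hecke character of $E$ with
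$$\lambda|_{\mathbf A_F^\times}=\omega^{-1},\qquad \lambda_\infty(z)=z^k(z\bar z)^{-k/2}.$$
We use multi-index notation: $x^k=\prod_\sigma x_\sigma^{k_\sigma}$ and $\Gamma_\Sigma(k)=\prod_\sigma\Gamma(k_\sigma)$. Write $\mathfrak n^-$ for the part of $\mathfrak n$ supported on primes that do not split in $E$.

**Hypothesis A.** $\ \epsilon(\frac12,\pi_{E_v}\otimes\lambda_v)\,\omega_v(-1)=+1$ for all $v\mid\mathfrak n^-$.

Fix an odd prime $p$ and identify $\mathbf C$ with $\mathbf C_p$ by a fixed isomorphism. Let $\bar{\mathbf Z}_p$ be the ring of integers of $\mathbf C_p$, and let $\Sigma_p$ be the set of $p$-adic places of $E$ induced by $\Sigma$. We always assume
$$\Sigma_p\cap\bar\Sigma_p=\emptyset.\tag{ord}$$
Let $\Gamma^-\simeq\mathbf Z_p^d$ be the Galois group of the anticyclotomic $\mathbf Z_p^d$-extension of $E$, and put $\Lambda=\bar{\mathbf Z}_p[[\Gamma^-]]$. Let $\mathfrak X$ be the set of locally algebraic characters $\hat\phi$ of $\Gamma^-$ of weight $(m,-m)$ with $m\in\mathbf Z_{\ge0}[\Sigma]$. Such a character corresponds to a Hecke character $\phi$ with
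$$\phi_\infty(z)=z^m\bar z^{-m},\qquad \hat\phi(\operatorname{rec}a)=\phi(a)\,a_p^m\bar a_p^{-m}\quad(a\in\mathbf A_{E,f}^\times).$$

Choose $\delta\in E$ such that $\bar\delta=-\delta$, $\operatorname{Im}\sigma(\delta)>0$ for $\sigma\in\Sigma$, and $2\delta$ generates the different $\mathfrak d$ of $F$ at all primes above $p$. Let $\Omega_\infty,\Omega_p$ be the CM periods recalled in §4.2, and put $\Omega_E=(2\pi i)^{-1}\Omega_\infty$. Write the split part of the prime-to-$p$ conductor of $\pi_E\otimes\lambda$ as $\mathfrak F\bar{\mathfrak F}$ with coprime factors. For the standard additive character $\psi$, set
$$E_{\Sigma_p}(\pi,\chi)=\prod_{w\in\bar\Sigma_p,\ w\mid v}\frac{\epsilon(\frac12,\pi_v\otimes\chi_w,\psi_v)}{L(\frac12,\pi_v\otimes\chi_w)^2}\,\omega_v^{-1}\chi_w^{-2}(-2\delta).$$
The function $L(s,\pi_E\otimes\chi)$ below has no archimedean factors.

**Theorem A** (Hsieh). *Assume* (ord), *Hypothesis A and*
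$$\mathfrak n^-\text{ is square-free}.\tag{sf}$$
*For every $C\in\bar{\mathbf Z}_p^\times$ there is $\mathcal P\in\Lambda$ such that, for all $\hat\phi\in\mathfrak X$ of weight $(m,-m)$,*
$$\frac{\hat\phi(\mathcal P^2)}{\Omega_p^{2(k+2m)}}=[\mathcal O_E^\times:\mathcal O_F^\times]^2\,\frac{\Gamma_\Sigma(k+m)\Gamma_\Sigma(m+1)}{(\operatorname{Im}\delta)^{k+2m}(4\pi)^{k+2m+1}}\,E_{\Sigma_p}(\pi,\lambda\phi)\,\frac{L(\frac12,\pi_E\otimes\lambda\phi)}{\Omega_E^{2(k+2m)}}\,\phi(\mathfrak F)\,C.$$

Taking $C$ to be the explicit unit $C(\pi,\lambda)$ of [Hs] gives exactly the statement there. The formula determines $\mathcal P$ up to sign, so we recover the same $p$-adic $L$-function. We do not reprove the further theorems of [Hs] on the $\mu$-invariant and on non-vanishing modulo $p$, which rest on work of Hida.

Hsieh expected (sf) to be unnecessary. We confirm this, and we know of no earlier proof.

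**Theorem B.** *Theorem A holds without* (sf).

For $F=\mathbf Q$, these $p$-adic $L$-functions go back to Bertolini–Darmon–Prasanna [BDP] and Brakočević [Br]. Explicit Waldspurger formulae allowing more ramification were obtained in [CST] and [FMP] by case analysis. They are normalized by Petersson norms rather than by integral Fourier expansions. Liu–Zhang–Zhang [LZZ] avoid ramification hypotheses on Shimura curves, where they construct a distribution and do not assert integrality.

Like [Hs], we combine Waldspurger's formula with Katz's theory of CM values, and we use the test vectors of [Hs] at the archimedean and split places. The difficulty lies at the non-split places. There one needs a toric vector with integral Fourier coefficients whose normalized local period is a unit. In [Hs, §§3.8–3.9] this vector is a projection of a translated new vector. Its period is computed separately for unramified, special and ramified principal series representations, using coset decompositions, Macdonald's formula and an $\epsilon$-factor identity. Its Fourier coefficients are then computed in each case, and the constants are compared.

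Our argument has three steps.

1. The two induced models $I(\mu,\nu)$ and $I(\nu,\mu)$ each contain an obvious toric section. Their Kirillov functions $\xi,\xi'$ are Fourier transforms of unit-valued functions, so they are integral.
2. By the Plancherel formula, the period of the *pair* $(\xi,\xi')$ is a volume, which is a unit.
3. By multiplicity one, $\xi$ and $\xi'$ are proportional. Their geometric mean, adjusted by the local $L$-factor, is the vector we want. The ratio $\xi'/\xi$ is never computed.

The Fourier transforms in step 1 are the partial Gauss sums of [Hs, §3.9], where their congruences are also studied. Toric periods in the induced model appear in [FMP, §4] and [HY, §6]. The comparison of pairings in step 2 is classical (cf. [Go, §1]). What we add is the use of both models together.

The paper is arranged as follows. Sections 1 and 2 fix notation and recall Waldspurger's formula. Section 3 computes the toric periods, with the new argument in §3.4. Section 4 recalls Katz's results, and §5 proves Theorem A. Section 6 proves Theorem B and is not needed for Theorem A.

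## 1. Notation and definitions

### 1.1. Measures and characters

A number or function is *integral* if it takes values in $\bar{\mathbf Z}_p$, and a *unit* is an element of $\bar{\mathbf Z}_p^\times$. Put $G=\mathrm{GL}_2$, $\mathbf A=\mathbf A_F$ and $\mathbf d(a)=\operatorname{diag}(a,1)$. Let $\mathrm N$ be the norm of $E/F$ and $\eta$ its quadratic character. At a finite place, $\mathcal O_v,\varpi_v,q_v$ have their usual meanings.

The character $\psi$ of $\mathbf A/F$ has $\psi_\sigma(x)=e^{2\pi ix}$. On $F_v$ we take the self-dual measure $dx$, and $d^\times x=\zeta_v(1)|x|^{-1}dx$. We do the same on $E_v$ with $\psi_v\circ\operatorname{Tr}$. Here $\zeta_{\mathbf R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\zeta_{\mathbf C}(s)=2(2\pi)^{-s}\Gamma(s)$. Let $dt$ be the quotient measure on $T_v=E_v^\times/F_v^\times$. Thus $\operatorname{vol}(\mathcal O_v^\times)=|\mathfrak d|_v^{1/2}$ and $\operatorname{vol}(\mathbf C^\times/\mathbf R^\times)=2$.

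Let $\hat\phi\in\mathfrak X$. Then $\phi$ is unramified outside $p$ and trivial on $\mathbf A^\times$. If $v$ is finite and non-split, the image of $E_v^\times$ in $\Gamma^-$ is killed by $2$, so $\phi_v=1$.

### 1.2. Kirillov models and Fourier expansions

We realize $\pi_v$ in its $\psi_v$-Kirillov model $\mathcal K(\pi_v)$. A pure tensor $\otimes\xi_v$, with $\xi_v$ spherical and $\xi_v(1)=1$ for almost all $v$, is identified with the cusp form $\varphi(g)=\sum_{\beta\in F^\times}\prod_v(\pi(g_v)\xi_v)(\beta)$. Its finite components define a holomorphic Hilbert modular form of weight $k$:
$$\mathbf f(\tau,g)=\sum_{\beta\gg0}\beta^{k/2}\prod_{v<\infty}(\pi(g_v)\xi_v)(\beta)\,q^\beta,\qquad q^\beta=e^{2\pi i\operatorname{Tr}(\beta\tau)},\quad g\in G(\mathbf A_f).\tag{1.1}$$

Let $\partial_k^m$ be the iterated Maass–Shimura operator, built from $\frac1{2\pi i}\big(\frac\partial{\partial\tau}+\frac k{\tau-\bar\tau}\big)$. In one variable it multiplies $e^{2\pi i\tau}$ by $m!\,(-4\pi y)^{-m}L_m^{(k-1)}(4\pi y)$, where $y=\operatorname{Im}\tau$ and $L_m^{(k-1)}$ is the Laguerre polynomial. Accordingly, writing $k,m$ for $k_\sigma,m_\sigma$, the function
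$$\xi_{\sigma,m}(a)=m!\,(-4\pi)^{-m}a^{k/2}L_m^{(k-1)}(4\pi a)e^{-2\pi a}\,\mathbf 1_{a>0}$$
is a vector of weight $k+2m$ in $\mathcal K(\pi_\sigma)$. If $\varphi$ has these archimedean components, then
$$\varphi(\mathbf d(y)g)=y^{k/2+m}\,\partial_k^m\mathbf f(iy,g)\qquad(y\in\mathbf R_{>0}^\Sigma).\tag{1.2}$$

### 1.3. Induced representations

Let $I(\mu,\nu)$ denote normalized induction. If $v$ is finite and $\pi_v$ is not supercuspidal, choose $\mu,\nu$ with $\pi_v\subset I(\mu,\nu)$. Either $\pi_v=I(\mu,\nu)$, or $\pi_v$ is special. In the special case $\mu\nu^{-1}=|\cdot|$, and $I(\mu,\nu)/\pi_v$ is the character $\nu|\cdot|^{1/2}\circ\det$. In both cases $\pi_v$ is a quotient of $I(\nu,\mu)$, and $\mathcal K(\pi_v)$ contains $\mu|\cdot|^{1/2}\mathbf 1_{\mathcal O_v}$ [JL, §3].

**Lemma 1.1.** *At a finite place $v\nmid p$, the characters $\lambda_v,\mu,\nu$ take unit values.*

*Proof.* The Hecke character $\lambda^2$ is algebraic. Its $p$-adic avatar has compact image and agrees with it on $E_v^\times$. This settles $\lambda_v$.

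In (1.1), take $g=1$ and $\xi_v=\mu|\cdot|^{1/2}\mathbf 1_{\mathcal O_v}$. At the other finite places take functions equal to $1$ on the local units. Let $\beta\gg0$ generate a positive power of the prime $v$. The coefficient of $q^{\beta^n}$ is a unit times $\mu(\beta)^n$. Hilbert modular forms have $p$-adically bounded Fourier coefficients ([Ka, §1.2], [DR, §5]), so $\mu(\varpi_v)$ is integral. So is $\nu(\varpi_v)$, by symmetry or because $\nu=\mu|\cdot|^{-1}$. Since $\mu\nu=\omega_v$ has finite order, both are units. Finally, $\mu$ and $\nu$ have finite order on $\mathcal O_v^\times$. ∎

## 2. Waldspurger's formula

Identify the row vector $(y,x)\in F^2$ with $x+y\delta\in E$. Multiplication by $t\in E$ is then right multiplication by a matrix $\varrho(t)$. We have
$$\varrho(x+y\delta)=\begin{pmatrix}x&y\delta^2\\y&x\end{pmatrix},\qquad J\varrho(t)J=\varrho(\bar t)\quad\text{for }J=\mathbf d(-1).$$
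The standard pairing
$$\mathbf b_v(\xi,\xi')=\int_{F_v^\times}\xi(a)\xi'(-a)\,\omega^{-1}(a)\,d^\times a$$
on $\mathcal K(\pi_v)$ converges absolutely, and $\mathbf b_v(\pi(g)\xi,\pi(g)\xi')=\omega(\det g)\mathbf b_v(\xi,\xi')$.

Let $\chi$ be a unitary Hecke character of $E$ with $\chi|_{\mathbf A^\times}=\omega^{-1}$. Put $L_v=L(\frac12,\pi_{E_v}\otimes\chi_v)$ for finite $v$, and $L_v=1$ for infinite $v$. Define
$$P_\chi(\varphi)=\int_{E^\times\mathbf A^\times\backslash\mathbf A_E^\times}\varphi(\varrho(t))\chi(t)\,dt,$$
$$\mathbf P_v(\xi,\chi)=\frac{L(1,\eta_v)}{\zeta_v(1)L_v}\int_{T_v}\mathbf b_v\big(\pi(\varrho(t))\xi,\pi(J)\xi\big)\chi(t)\,dt.$$

**Proposition 2.1** (Waldspurger). *For $\varphi=\otimes\xi_v$ we have*
$$P_\chi(\varphi)^2=L(\tfrac12,\pi_E\otimes\chi)\prod_v\mathbf P_v(\xi_v,\chi).$$
*The factor at $v$ is $1$ if $v\nmid2\infty$, $\delta$ is a local unit, $\pi_v,\chi_v,\psi_v$ are unramified, and $\xi_v$ is the normalized spherical vector.*

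*Proof.* Write $\mathbf L,\boldsymbol\zeta$ for completed $L$-functions, and put $\mathbf b_v^\natural=\zeta_v(2)\zeta_v(1)^{-1}L(1,\operatorname{Ad}\pi_v)^{-1}\mathbf b_v$. For the Tamagawa measure, the Petersson pairing of $\varphi_1$ with $\varphi_2\otimes\omega^{-1}$ equals $c_\pi\prod_v\mathbf b_v^\natural(\xi_{1,v},\xi_{2,v})$, where $c_\pi=2\mathbf L(1,\operatorname{Ad}\pi)/\boldsymbol\zeta_F(2)$ [CST, §2A]. Waldspurger's theorem ([Wa, Prop. 7]; see [CST, §2] for this normalization) therefore reads
$$P_\chi(\varphi_1)P_{\chi^{-1}}(\varphi_2\otimes\omega^{-1})=c_\pi\frac{\boldsymbol\zeta_F(2)\mathbf L(\frac12,\pi_E\otimes\chi)}{2\mathbf L(1,\operatorname{Ad}\pi)}\prod_v\frac{L(1,\eta_v)L(1,\operatorname{Ad}\pi_v)}{\zeta_v(2)L(\frac12,\pi_{E_v}\otimes\chi_v)}\int_{T_v}\mathbf b_v^\natural(\pi(\varrho(t))\xi_{1,v},\xi_{2,v})\chi(t)\,dt,$$
with unramified factors equal to $1$. Take $\varphi_1=\varphi$ and $\varphi_2=\pi(J)\varphi$. Since $J\in G(F)$, the substitution $t\mapsto\bar t$ turns the second period into $P_\chi(\varphi)$. ∎

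## 3. Toric period integrals

### 3.1. The local statement

From now on $\chi=\lambda\phi$, where $\hat\phi\in\mathfrak X$ has weight $(m,-m)$. A vector of $\pi_v$ is *toric* if $\varrho(t)$ acts on it by $\chi(t)^{-1}$, for all $t\in\mathcal O_{E_v}^\times$ when $v$ is finite and for all $t\in E_v^\times$ when $v$ is infinite.

**Proposition 3.1.** *For each finite $v\nmid p$ there are $\varsigma_v\in G(F_v)$, $\xi_v\in\mathcal K(\pi_v)$, $u_v\in\mathbf C^\times$ and $\gamma_v\in\Gamma^-$, all independent of $\phi$, such that:*

1. *$\xi_v$ is integral and supported in $\mathcal O_v$;*
2. *$\pi(\varsigma_v)\xi_v$ is toric;*
3. *$\mathbf P_v(\pi(\varsigma_v)\xi_v,\chi)=u_v\hat\phi(\gamma_v)$, and $u_v^{-1}$ is integral.*

*For almost all $v$, the vector $\xi_v$ is the normalized spherical vector and $\varsigma_v,u_v,\gamma_v$ are trivial.*

The normalized spherical vector is integral by Lemma 1.1, so Proposition 2.1 takes care of almost all $v$. The remaining places are treated in §§3.3 and 3.4.

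### 3.2. The archimedean case

Put $\varsigma_\sigma=\mathbf d(\operatorname{Im}\sigma(\delta))$. Then $\varsigma_\sigma^{-1}\varrho(x+iy)\varsigma_\sigma=\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$, so $\pi(\varsigma_\sigma)\xi_{\sigma,m}$ is toric. The Laguerre integral $\int_0^\infty x^{k-1}e^{-x}L_m^{(k-1)}(x)^2dx=\Gamma(k+m)/m!$ gives
$$\mathbf P_\sigma(\pi(\varsigma_\sigma)\xi_{\sigma,m},\chi)=\frac2\pi\int_0^\infty\xi_{\sigma,m}(a)^2\frac{da}a=8\,\frac{\Gamma(k_\sigma+m_\sigma)\Gamma(m_\sigma+1)}{(4\pi)^{k_\sigma+2m_\sigma+1}}.\tag{3.1}$$

### 3.3. The split case

Write $E_v=F_v\times F_v$, $\chi_v=(\chi_1,\chi_2)$ and $2\delta=(D,-D)$. If $v\mid p$, the first factor is the one in $\bar\Sigma_p$. Put
$$\varsigma_v=\begin{pmatrix}D/2&-1/2\\1&1/D\end{pmatrix}\in\mathrm{SL}_2(F_v).$$
Then
$$\varsigma_v^{-1}\varrho(t_1,t_2)\varsigma_v=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},\qquad\varsigma_v^{-1}J\varsigma_v=\begin{pmatrix}0&1/D\\D&0\end{pmatrix}.$$
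The zeta integral $Z(\xi,\chi_1)=\int\xi(a)\chi_1(a)\,d^\times a$ converges absolutely, since $\pi_v$ is unitary and generic.

**Lemma 3.2.** *For all $\xi\in\mathcal K(\pi_v)$,*
$$\mathbf P_v(\pi(\varsigma_v)\xi,\chi)=\epsilon(\tfrac12,\pi_v\otimes\chi_1,\psi_v)\;\omega^{-1}\chi_1^{-2}(-D)\,\frac{Z(\xi,\chi_1)^2}{L(\frac12,\pi_v\otimes\chi_1)^2}.$$

*Proof.* Let $\mathbf w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We have $(\pi(\varsigma_v^{-1}J\varsigma_v)\xi)(-a)=\omega(-D)(\pi(\mathbf w)\xi)(a/D^2)$. Hence
$$\begin{aligned}L_v\,\mathbf P_v(\pi(\varsigma_v)\xi,\chi)&=\omega(-D)\iint\xi(at)\,(\pi(\mathbf w)\xi)(a/D^2)\,\omega^{-1}(a)\chi_1(t)\,d^\times a\,d^\times t\\&=\omega^{-1}\chi_1^{-2}(-D)\,Z(\xi,\chi_1)\,Z(\pi(\mathbf w)\xi,\chi_2).\end{aligned}$$
Now apply the local functional equation [JL, Thm. 2.18]:
$$\frac{Z(\pi(\mathbf w)\xi,\chi_2)}{L(\frac12,\pi_v\otimes\chi_2)}=\epsilon(\tfrac12,\pi_v\otimes\chi_1,\psi_v)\frac{Z(\xi,\chi_1)}{L(\frac12,\pi_v\otimes\chi_1)}.\qquad∎$$

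For $v\mid p$ we take $\xi_v=\chi_1^{-1}\mathbf 1_{\mathcal O_v^\times}$. Then $\pi(\varsigma_v)\xi_v$ is toric and $Z(\xi_v,\chi_1)=|\mathfrak d|_v^{1/2}$. Therefore
$$\prod_{v\mid p}\mathbf P_v(\pi(\varsigma_v)\xi_v,\chi)=E_{\Sigma_p}(\pi,\chi)\prod_{v\mid p}|\mathfrak d|_v.\tag{3.2}$$

*Proof of Proposition 3.1 for split $v$.* The two numbers $\epsilon(\frac12,\pi_v\otimes\lambda_i,\psi_v)$ have product $\pm1$. We may therefore order the factors of $E_v$ so that the first number has integral inverse. Write $L(s,\pi_v\otimes\lambda_1)=\sum_{n\ge0}b_nq_v^{-ns}$, and put
$$\xi_v(a)=\lambda_1^{-1}(a)|a|^{1/2}\,b_{\operatorname{ord}(a)}\mathbf 1_{\mathcal O_v}(a).$$
This lies in $\mathcal K(\pi_v)$, because $\lambda_1\xi_v$ is a translate of the new vector of $\pi_v\otimes\lambda_1$. It satisfies (1) by Lemma 1.1, and (2) because $\lambda_1\xi_v$ is $\mathcal O_v^\times$-invariant.

As $\phi_1$ is unramified, $Z(\xi_v,\chi_1)=|\mathfrak d|_v^{1/2}L(\frac12,\pi_v\otimes\chi_1)$. Twisting by $\phi_1$ multiplies the $\epsilon$-factor by a fixed power of $\phi_1(\varpi_v)$. So Lemma 3.2 gives (3), with $u_v=|\mathfrak d|_v\,\epsilon(\frac12,\pi_v\otimes\lambda_1,\psi_v)\,\omega^{-1}\lambda_1^{-2}(-D)$. ∎

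### 3.4. The inert and ramified case

In this subsection $v$ is finite and non-split, and we mostly omit it from the notation. We have $v\nmid p$ and $\chi=\lambda$. By (sf), $\pi$ is not supercuspidal; this is our only use of (sf). Take $\mu,\nu$ as in §1.3.

The volume $\mathbf v$ of $T=E^\times/F^\times$ is a power of $q^{1/2}$ times the ramification index, so it is a unit. The self-dual measure on $E$ is $|4\delta^2|^{1/2}dx\,dy$ in the coordinates $x+y\delta$. It follows that
$$\mathbf v=L(1,\eta)\,|4\delta^2|^{1/2}\int_F\frac{dx}{|\mathrm N(x+\delta)|}.\tag{3.3}$$

For a section $f$ of either induced representation and $a\in F^\times$, put
$$h_f(x)=f\begin{pmatrix}0&-1\\1&x\end{pmatrix},\qquad\hat h_f(a)=\int_{\varpi^{-n}\mathcal O}h_f(x)\psi(-ax)\,dx.$$
The integral is independent of $n$ once $n$ is large in terms of $a$. The Jacquet integral gives $G(F)$-maps from $\pi\subset I(\mu,\nu)$ and from $I(\nu,\mu)$ onto $\mathcal K(\pi)$ ([JL, §3], [Go, §1]). They are, respectively,
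$$f\mapsto\xi_f=\nu|\cdot|^{1/2}\hat h_f,\qquad f'\mapsto\xi_{f'}=\mu|\cdot|^{1/2}\hat h_{f'}.$$

**Lemma 3.3.** *For $f\in\pi\subset I(\mu,\nu)$ and $f'\in I(\nu,\mu)$,*
$$\mathbf b(\xi_f,\xi_{f'})=\mu(-1)\zeta_v(1)\int_Fh_f(x)h_{f'}(x)\,dx.$$

*Proof.* The integral on the right is the standard duality between $I(\mu,\nu)$ and $I(\nu,\mu)\otimes\omega^{-1}$. Both sides thus define elements of the one-dimensional space $\operatorname{Hom}_G(\pi,I(\mu,\nu))$, and it suffices to check one nonzero value.

Take $f,f'$ supported on the big cell, with $h_f=h_{f'}$ the Schwartz function whose Fourier transform is $\mathbf 1_{\mathcal O^\times}$. Since $\int h_f=0$, averaging over a large compact unipotent subgroup kills $f$, and so $f\in\pi$. For this pair the identity is the Plancherel formula, and both sides are nonzero. ∎

*Proof of Proposition 3.1 for non-split $v$.* Define characters of $E^\times$ by
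$$\Psi=\lambda\cdot(\mu|\cdot|^{1/2})\circ\mathrm N,\qquad\Psi'=\lambda\cdot(\nu|\cdot|^{1/2})\circ\mathrm N.$$
They take unit values by Lemma 1.1, and $\Psi(z)\Psi'(\bar z)=|\mathrm Nz|$. For $g$ with bottom row $(y,x)$, set
$$f(g)=\frac{\mu|\cdot|^{1/2}(\det g)}{\Psi(x+y\delta)},\qquad f'(g)=\frac{\nu|\cdot|^{1/2}(\det g)}{\Psi'(x+y\delta)}.$$
Then $f\in I(\mu,\nu)$ and $f'\in I(\nu,\mu)$, and $\varrho(E^\times)$ acts on both by $\lambda^{-1}$. Since $G(F)$ is the product of the upper triangular group and $\varrho(E^\times)$, the section $f$ spans this eigenspace of $I(\mu,\nu)$.

We claim that $f\in\pi$. Otherwise $\pi$ is special, and the torus acts on $I(\mu,\nu)/\pi$ by $\lambda^{-1}$, that is, $\Psi'=1$. Then $\pi_E\otimes\lambda$ is the Steinberg representation, whose root number is $-1$. As $\omega(-1)=1$, this contradicts Hypothesis A.

Put $\xi=\xi_f$ and $\xi'=\xi_{f'}$. They lie on the same line, say $\xi'=c\,\xi$. Define
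$$\xi^\circ=\sqrt{cL_v}\;\xi,\qquad\text{so that}\qquad\xi^\circ\otimes\xi^\circ=L_v\,\xi\otimes\xi'.$$

*The period.* We have $h_f(x)=\Psi(x+\delta)^{-1}$. The $J$-translate of $f'$ gives the function $\nu(-1)\Psi'(x-\delta)^{-1}$. The product of these two functions is $\nu(-1)|\mathrm N(x+\delta)|^{-1}$. Lemma 3.3 and (3.3) now give
$$\mathbf P_v(\xi^\circ,\lambda)=\frac{L(1,\eta)}{\zeta_v(1)}\,\mathbf v\;\mathbf b(\xi,\pi(J)\xi')=\omega(-1)\,|4\delta^2|^{-1/2}\,\mathbf v^2,$$
which is a unit.

*Integrality.* The integral
$$\hat h_f(a)=\int_{\varpi^{-n}\mathcal O}\Psi(x+\delta)^{-1}\psi(-ax)\,dx$$
is a finite sum of units. If $\Psi$ is ramified, then $L(0,\Psi)=1$. If $\Psi$ is unramified, all its values are congruent to $1$ modulo $1-\Psi(\varpi_E)=L(0,\Psi)^{-1}$, while $\int_{\varpi^{-n}\mathcal O}\psi(-ax)\,dx=0$ for large $n$. In either case $L(0,\Psi)\xi$ is integral. Likewise $\xi'$ and $L(0,\Psi')\xi'$ are integral whenever the latter factor is finite.

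Now $L_v=L(0,\Psi)L(0,\Psi')$ for a principal series, and $L_v=L(0,\Psi)$ for a special representation; these factors are finite by unitarity. Hence $\xi^\circ(a)^2=L_v\,\xi(a)\xi'(a)$ is integral, and so is $\xi^\circ(a)$.

Finally, choose $y\in F^\times$ so that $\xi_v(a)=\xi^\circ(a/y)$ is supported in $\mathcal O$. Put $\varsigma_v=\mathbf d(y)$ and $\gamma_v=1$. ∎

### 3.5. The global toric period

Let $\mathbf f_\phi$ be the form (1.1) attached to the vectors $\xi_v$ chosen above. Put $\varsigma=(\varsigma_v)_v\in G(\mathbf A)$, with finite part $\varsigma_f$.

Let $U$ be the image of $E_\infty^\times\hat{\mathcal O}_E^\times$ in $\mathbf A_E^\times/\mathbf A^\times$. By weak approximation, we can choose representatives $\mathcal A$ of $E^\times\mathbf A^\times\backslash\mathbf A_E^\times/U$ that have trivial components at $p$ and $\infty$. Set
$$S(\phi)=\sum_{a\in\mathcal A}\lambda\phi(a)\,\partial_k^m\mathbf f_\phi(\delta,\varrho(a)\varsigma_f).$$

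Let $n_E$ be the order of $U\cap(E^\times/F^\times)$. The map $t\mapsto t/\bar t$ embeds this group in the roots of unity of $E$. Hence
$$n_E\ \text{ divides }\ 2[\mathcal O_E^\times:\mathcal O_F^\times].\tag{3.4}$$

**Theorem 3.4.** *There are $\gamma\in\Gamma^-$ and $u\in\mathbf C^\times$, independent of $\phi$ and with $u^{-1}$ integral, such that*
$$S(\phi)^2=n_E^2\,u\,\hat\phi(\gamma)\,\frac{\Gamma_\Sigma(k+m)\Gamma_\Sigma(m+1)}{(\operatorname{Im}\delta)^{k+2m}(4\pi)^{k+2m+1}}\,E_{\Sigma_p}(\pi,\lambda\phi)\,L(\tfrac12,\pi_E\otimes\lambda\phi).$$

*Proof.* Let $\varphi$ have components $\xi_{\sigma,m}$ and $\xi_v$. The form $\pi(\varsigma)\varphi$ is toric at every place, so (1.2) gives
$$P_\chi(\pi(\varsigma)\varphi)=n_E^{-1}\operatorname{vol}(U)\,(\operatorname{Im}\delta)^{k/2+m}S(\phi).$$
Insert (3.1), (3.2) and Proposition 3.1 into Proposition 2.1. This gives the formula with $\gamma=\prod\gamma_v$ and
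$$u=8^d\operatorname{vol}(U)^{-2}\prod_{v\mid p}|\mathfrak d|_v\prod_{v\nmid p\infty}u_v.$$
In terms of discriminants, $\operatorname{vol}(U)^{-2}=4^{-d}|D_E/D_F|$. This is a unit times $D_F$, because $E/F$ is unramified above $p$. Since $D_F\prod_{v\mid p}|\mathfrak d|_v$ is a unit, $u^{-1}$ is integral. ∎

## 4. Review of $p$-adic Hilbert modular forms

### 4.1. Complex uniformization

Let $\mathscr L=\mathcal O_Fe_1\oplus\mathfrak d^{-1}e_2\subset F^2$. For a positive integer $M$, let $K_1(M)$ consist of the $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G(\mathbf A_f)$ that preserve $\hat{\mathscr L}$ and satisfy $a\equiv d\equiv1\pmod M$ and $c\in M\hat{\mathfrak d}$. A Kirillov function supported in $\mathcal O_v$ is fixed by the upper unipotent matrices with entry in $\mathfrak d_v^{-1}$. So each $\mathbf f_\phi$ has level $K_1(M)$ for some $M$.

To $(\tau,g)$ we attach the abelian variety
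$$X(\tau,g)=\mathbf C^\Sigma\big/\{y\tau+x:(y,x)\in F^2\cap\hat{\mathscr L}g^{-1}\}.$$
The determinant form on $F^2$ gives it a $\mathfrak c$-polarization, where $\mathfrak c$ is the ideal of $c=\det g$. It carries the $\Gamma_{00}(M)$-structure
$$\mathfrak d^{-1}\otimes\boldsymbol\mu_M\simeq M^{-1}\mathfrak d^{-1}/\mathfrak d^{-1}\longrightarrow\mathbf A_f^2/\hat{\mathscr L}g^{-1}=X(\tau,g)_{\rm tors},\qquad x\mapsto xe_2g^{-1}.$$

Let $\mathbf f$ have weight $k$ and level $K_1(M)$. Then $\mathbf f(\tau,\mathbf d(c))$ is a $\mathfrak c$-Hilbert modular form $\mathbf f_c$ on $\Gamma_{00}(M)$ in the sense of Katz. Its $q$-expansion at the cusp $(\mathcal O_F,\mathfrak c^{-1})$ is its Fourier series [Ka, §1.7]. For all $g$ with $\det g=c$,
$$\partial_k^m\mathbf f(\tau,g)=(\partial_k^m\mathbf f_c)(X(\tau,g),2\pi i\,dz).\tag{4.1}$$
Indeed, this is the definition when $g=\mathbf d(c)$. Both sides transform alike under $\mathrm{SL}_2(F)$ and $K_1(M)\cap\mathrm{SL}_2(\mathbf A_f)$, so strong approximation gives the general case.

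### 4.2. CM points and periods

The CM abelian variety $X_0=\mathbf C^\Sigma/\Sigma(\mathcal O_E)$ has an ordinary model over $\bar{\mathbf Q}\cap\bar{\mathbf Z}_p$. The multiplicative part of its $p$-divisible group is $X_0[\Sigma_p^\infty]$. Multiplication by $-2\delta$ in the $\Sigma_p$-component identifies $\mathfrak d^{-1}\otimes\boldsymbol\mu_{p^\infty}$ with this part, and so determines a differential $\boldsymbol\omega_{\rm can}$.

For a fixed generator $\boldsymbol\omega$ of the invariant differentials of the model, the periods are defined by
$$\boldsymbol\omega=\Omega_\infty\,dz=\Omega_p\,\boldsymbol\omega_{\rm can}.$$
These are the periods of [Ka, §5.1] and [HT, (4.4)] used in [Hs]. The sign in $-2\delta$ has no effect on Theorem A.

Suppose $g_p=\varsigma_p$. Under the identification $F^2=E$, the formula for $\varsigma_v$ gives
$$e_1\varsigma_v^{-1}=(1,0),\qquad e_2\varsigma_v^{-1}=(0,D)\qquad\text{in }E_v=F_v\times F_v\quad(v\mid p).$$
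Since $D$ generates $\mathfrak d_v$, the lattice of $X(\delta,g)$ agrees with $\mathcal O_E$ at $p$. Its $p^\infty$-level structure is the one just described. So the identity of $\mathbf C^\Sigma$ is a prime-to-$p$ quasi-isogeny from $X(\delta,g)$ to $X_0$ that respects these level structures. Consequently $X(\delta,g)$ is an ordinary CM point over $\bar{\mathbf Z}_p$ with the same periods as $X_0$.

### 4.3. Katz's theorems

Let $\mathfrak c$ be prime to $p$. Let $V$ be the ring of $p$-adic $\mathfrak c$-Hilbert modular forms on $\Gamma_{00}(Mp^\infty)$ over $\bar{\mathbf Z}_p$. We use three facts from [Ka, §§1.9, 1.10, 2.4, 2.6, 5.1]; see also [HT, §1].

- **(K1)** Each $\mathbf f_c$ defines an element of $V[1/p]$ with the same $q$-expansion. There are operators $\theta^m$ on $V$ that multiply the coefficient of $q^\beta$ by $\beta^m$.
- **(K2)** An element of $V[1/p]$ with integral $q$-expansion lies in $V$. It therefore takes integral values at points over $\bar{\mathbf Z}_p$.
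- **(K3)** At an ordinary CM point $X$ with periods $\Omega_\infty,\Omega_p$,
$$\Omega_p^{-k-2m}\,(\theta^m\mathbf f_c)(X)=\Omega_E^{-k-2m}\,(\partial_k^m\mathbf f_c)(X,2\pi i\,dz).$$

## 5. The anticyclotomic $p$-adic $L$-function

For $\hat\phi\in\mathfrak X$ of weight $(m,-m)$, put $\ell(\hat\phi)=(\Omega_p/\Omega_E)^{k+2m}S(\phi)$. We verify the abstract Kummer congruences for $\ell$, in the manner of [Ka].

**Proposition 5.1.** *There is $\mathcal P_0\in\Lambda$ with $\hat\phi(\mathcal P_0)=\ell(\hat\phi)$ for all $\hat\phi\in\mathfrak X$.*

*Proof.* Fix $a\in\mathcal A$. Put $g=\varrho(a)\varsigma_f$ and $c=\det g$, so that $g_p=\varsigma_p$ and $c_p=1$. By (4.1) and (K3), the term of $\ell(\hat\phi)$ indexed by $a$ is the value at $X(\delta,g)$ of the $p$-adic modular form
$$\mathcal F_a(\hat\phi)=\lambda(a)\,\hat\phi(\operatorname{rec}a)\,\theta^m\mathbf f_{\phi,c}.$$

For $x\in(\mathcal O_F\otimes\mathbf Z_p)^\times$, let $[x]\in\Gamma^-$ be the image of $x$ placed in the $\bar\Sigma_p$-component. Write $\phi_1,\lambda_1$ for the restrictions of $\phi,\lambda$ to this component. Then $\hat\phi([x])=\phi_1(x)x^{-m}$. By (1.1) and (K1), the $q$-expansion of $\mathcal F_a(\hat\phi)$ is
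$$\sum_{\beta\gg0,\ (\beta,p)=1}A_a(\beta)\;\hat\phi\big(\operatorname{rec}(a)[\beta]^{-1}\big)\,q^\beta,\qquad A_a(\beta)=\lambda(a)\,\beta^{k/2}\lambda_1^{-1}(\beta)\prod_{v\nmid p\infty}\xi_v(\beta c_v).$$
The numbers $A_a(\beta)$ do not depend on $\phi$. They are integral by Lemma 1.1 and Proposition 3.1.

Distinct characters are linearly independent, so $\ell$ and $\mathcal F_a$ extend linearly to the span of $\mathfrak X$ in $C(\Gamma^-,\mathbf C_p)$. For each finite combination we work at a common level $M$. If $\Phi$ in this span is integral, then the coefficients $A_a(\beta)\Phi(\operatorname{rec}(a)[\beta]^{-1})$ of $\mathcal F_a(\Phi)$ are integral. By (K2), $\ell(\Phi)$ is integral.

Thus $\ell$ has norm at most $1$. The span is dense, because it contains all locally constant functions. So $\ell$ extends to a $\bar{\mathbf Z}_p$-valued measure on $\Gamma^-$, which is an element of $\Lambda$. ∎

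*Proof of Theorem A.* Take $u$ and $\gamma$ from Theorem 3.4. As $p$ is odd, there is $\gamma'\in\Gamma^-$ with $\gamma'^2=\operatorname{rec}(\mathfrak F)\gamma^{-1}$. Put
$$\mathcal P=\frac{[\mathcal O_E^\times:\mathcal O_F^\times]}{n_E}\,\sqrt{C/u}\;\gamma'\,\mathcal P_0.$$
This lies in $\Lambda$ by (3.4) and the integrality of $u^{-1}$. Theorem 3.4 and Proposition 5.1 give the interpolation formula. ∎

## 6. Removal of the square-free hypothesis

To prove Theorem B, it remains to prove Proposition 3.1 when $v$ is non-split and $\pi_v$ is supercuspidal. We use the local notation of §3.4. Now $\mathcal K(\pi)=C_c^\infty(F^\times)$. Let $\mathcal K^\circ$ be the submodule of integral functions. The following lemma goes back to Vignéras (see [Vi]).

**Lemma 6.1.** *$\mathcal K^\circ$ is stable under $G(F)$.*

*Proof.* Let $\mathcal K'$ be the largest $G(F)$-stable submodule of $\mathcal K^\circ$. A Whittaker function of $\pi$ is compactly supported modulo the centre and the upper unipotent group, and $\omega$ has finite order. So its values have only finitely many $p$-adic valuations. After scaling and translating a nonzero one, we obtain $\xi\in\mathcal K'$ with $\xi(1)=1$.

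For large $n$, the average of $\psi(-b)\,\pi\!\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\xi$ over $b\in\varpi^{-n}\mathfrak d^{-1}$ is $\mathbf 1_{1+\varpi^n\mathcal O}$. It lies in $\mathcal K'$ because $q$ is a unit. The translates of these functions span $\mathcal K^\circ$, so $\mathcal K'=\mathcal K^\circ$. ∎

*Proof of Theorem B.* Let $\rho$ be a character of $T$. By the theorem of Tunnell and Saito ([Tu], [Sa]), the $(\lambda\rho)^{-1}$-eigenspace of $\varrho(E^\times)$ in $\pi$ has dimension $\frac12(1+\epsilon^*(\rho))$, where
$$\epsilon^*(\rho)=\epsilon(\tfrac12,\pi_E\otimes\lambda\rho)\,\omega(-1).$$
By Hypothesis A, the $\lambda^{-1}$-eigenspace is a line. Choose a generator $\xi^\circ\in\mathcal K^\circ$ that takes some unit value. The projector $\mathbf e$ onto this line is the average of $\lambda(t)\pi(\varrho(t))$ over $T$.

Put
$$B(\xi)=\zeta_v(1)^{-1}\mathbf b(\xi,\pi(J)\xi^\circ)=\int\xi(a)\xi^\circ(a)\omega^{-1}(a)\,\frac{da}{|a|}.$$
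The equivariance of $\mathbf b$ gives $B\circ\mathbf e=B$. Since $\xi^\circ$ takes a unit value, some $\xi_0\in\mathcal K^\circ$ has $B(\xi_0)=1$. Write $\mathbf e\xi_0=r\xi^\circ$. Then $rB(\xi^\circ)=1$, and so
$$\mathbf P_v(\xi^\circ,\lambda)^{-1}=\mathbf v^{-1}L_v\,L(1,\eta)^{-1}r.$$
It therefore suffices to prove that
$$L_v\,L(1,\eta)^{-1}\mathbf e\ \text{ preserves }\ \mathcal K^\circ.\tag{6.1}$$
Indeed, $\mathbf P_v(\xi^\circ,\lambda)^{-1}$ is then integral, and we obtain $\xi_v$ by translating $\xi^\circ$ as in §3.4.

The group $T$ has a subgroup of pro-order prime to $p$ whose index is $q+1$ if $v$ is inert and $2$ if $v$ is ramified. In both cases this index is a unit times $L(1,\eta)^{-1}$. By Lemma 6.1, $L(1,\eta)^{-1}\mathbf e$ preserves $\mathcal K^\circ$. This proves (6.1) when $L(s,\pi_E\otimes\lambda)=1$.

Suppose that $L(s,\pi_E\otimes\lambda)\ne1$. Then the parameter of $\pi$ is induced from a character $\kappa$ of $E^\times$ such that $\alpha=\kappa\lambda$ is unramified. Also $\rho_0(t)=\kappa(\bar t/t)$ is a nontrivial character of $T$, and $\pi_E\otimes\lambda=I(\alpha,\alpha\rho_0)$. Since $\alpha|_{F^\times}=\eta$, the place $v$ is inert, $\alpha(\varpi)=-1$, and $\rho_0$ is ramified. Thus $L_v=L(1,\eta)$, and we must show that $\mathbf e$ itself preserves $\mathcal K^\circ$.

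Fröhlich and Queyrut [FQ] proved that $\epsilon(\frac12,\rho,\psi\circ\operatorname{Tr})=\rho(\delta)$ for every character $\rho$ of $T$. We twist by $\alpha$, and use $\rho(\delta)^2=1$ and $\rho_0(\delta)=\kappa(-1)=\omega(-1)$. This gives
$$\epsilon^*(\rho)=(-1)^{a(\rho)+a(\rho_0\rho)},$$
where $a(\cdot)$ is the conductor exponent. Taking $\rho=1$ shows that $a(\rho_0)$ is even, hence at least $2$.

If $\rho\ne1$ has $p$-power order, then $a(\rho)=1$. So $\epsilon^*(\rho)=-1$, and $(\lambda\rho)^{-1}$ does not occur in $\pi$. Consequently $\mathbf e$ equals the average of $\lambda(t)\pi(\varrho(t))$ over the prime-to-$p$ part of $T$. That average preserves $\mathcal K^\circ$, which proves (6.1). ∎
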